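\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\blk}{\mathsf{blk}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\piv}{\mathsf{piv}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}

\begin{document}

\begin{center}
{\Large\bfseries On a problem concerning $1324$-avoiding dominoes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
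\end{center}

\vskip0.1in
\noindent\textbf{Abstract.}
Dominoes are two-cell gridded permutations that are used to bound the growth rate of $1324$-avoiding permutations. Bevan, Brignall, Elvey Price, and Pantone found that there are as many dominoes with $n$ points as two-stack sortable permutations of length $n+1$, and asked for a bijective explanation. We solve their problem by constructing an explicit bijection between dominoes and $\beta(1,0)$-trees. Both families are encoded by the same unrooted trees, oriented according to two different local rules. The construction also gives a product formula for dominoes with prescribed block sizes, a generating function that records the blocks of each cell, and the number of centrally symmetric dominoes.

\vskip0.1in
\noindent\textbf{Keywords:} $1324$-avoiding domino, two-stack sortable permutation, $\beta(1,0)$-tree, bijection.

\section{Introduction}

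Dominoes were introduced by Bevan, Brignall, Elvey Price, and Pantone~\cite{BBEP} in their study of $1324$-avoiding permutations. Write $\S_n$ for the set of permutations of $[n]:=\{1,2,\ldots,n\}$. A word with distinct letters \emph{avoids} a pattern if none of its subsequences is order-isomorphic to that pattern. A \emph{domino} with $n$ points is a pair $D=(\pi,r)$, with $\pi\in\S_n$ and $0\leq r\leq n$, such that
\begin{itemize}
\item the entries at most $r$, which form the \emph{lower cell}, avoid $132$;
\item the entries greater than $r$, which form the \emph{upper cell}, avoid $213$;
\item $\pi$ avoids $1324$.
\end{itemize}
Let $\D_n$ be the set of dominoes with $n$ points. For example, $(31542,2)\in\D_5$. By solving a functional equation, it was shown in~\cite{BBEP} that
\begin{equation}\label{eq:count}
|\D_n|=\frac{2(3n+3)!}{(n+2)!\,(2n+3)!}.
\end{equation}
The bounds of~\cite{BBEP} on the growth rate of $1324$-avoiding permutations rest on this formula, and dominoes remain central in the recent work of Norton~\cite{Norton} and Brignall~\cite{Brignall}.

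The numbers in~\eqref{eq:count} also occur in stack sorting. The stack-sorting map $S$ fixes the empty word and satisfies $S(\alpha m\beta)=S(\alpha)S(\beta)m$, where $m$ is the largest letter. Let $\TT_n$ be the set of \emph{two-stack sortable} permutations in $\S_n$, that is, those $\pi$ with $S(S(\pi))=12\cdots n$. Zeilberger~\cite{Zeilberger} proved West's conjecture~\cite{West} that $|\TT_{n+1}|$ equals the right-hand side of~\eqref{eq:count}. Goulden and West~\cite{GouldenWest} related these permutations bijectively to rooted nonseparable planar maps, and Jacquard and Schaeffer~\cite{JS} encoded such maps by $\beta(1,0)$-trees.

A \emph{$\beta(1,0)$-tree} is a rooted plane tree with positive integer labels in which every leaf is labeled $1$, the label of the root is the sum of the labels of its children, and the label of any other internal node is at most the sum of the labels of its children. For $m\geq1$, let $\B_m$ be the set of such trees with $m$ edges. Fig.~\ref{fig:tree} shows an element of $\B_6$.

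\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9,line width=0.6pt,
vertex/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5pt}]
\node[vertex,label=above:$4$] (r) at (0,0) {};
\node[vertex,label=left:$1$] (a) at (-1.8,-1) {};
\node[vertex,label=right:$2$] (b) at (0,-1) {};
\node[vertex,label=right:$1$] (c) at (1.8,-1) {};
\node[vertex,label=below:$1$] (b1) at (-0.9,-2) {};
\node[vertex,label=below:$1$] (b2) at (0,-2) {};
\node[vertex,label=below:$1$] (b3) at (0.9,-2) {};
\draw (r)--(a) (r)--(b) (r)--(c) (b)--(b1) (b)--(b2) (b)--(b3);
\end{tikzpicture}
\caption{A $\beta(1,0)$-tree with six edges.}
\label{fig:tree}
\end{figure}

To prove a conjecture of Claesson, Kitaev, and Steingr\'imsson~\cite{CKS}, Wen and Yan recently constructed a statistic-preserving bijection between these two families. We need only the following part of their result.

\begin{proposition}[{\cite[Theorem~1.3]{WY}}]\label{prop:WY}
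For $m\geq1$, there is an explicit bijection $F:\TT_m\longrightarrow\B_m$.
\end{proposition}

To our knowledge, dominoes have not been connected to any of these objects, and the following problem has remained open.

\begin{problem}[{\cite[Section~3]{BBEP}}]\label{prob}
Construct a bijection between dominoes and one of the families known to have the same counting sequence, such as two-stack sortable permutations or rooted nonseparable planar maps.
\end{problem}

Our solution carries a sequence of statistics, which we now define. A \emph{block} of a domino is a maximal set of entries $j,j+1,\ldots,j+k-1$ that lie in one cell and appear in this order from left to right. Let $\blk_k(D)$ be the number of blocks of $D$ of size $k$. For example, the blocks of $(31542,2)$ consist of the entries $\{1,2\}$, $\{3,4\}$ and $\{5\}$.

Given a $\beta(1,0)$-tree $B$, assign a list of leaves to each non-root node $x$, working upwards. The list of a leaf consists of that leaf. If $x$ is internal and has label $\ell$, concatenate the lists of its children from left to right and keep the first $\ell$ entries. Thus the length of each list is the label of its node. The last entry in the list of $x$ is the \emph{pivot} of $x$, denoted $\piv(x)$. The \emph{weight} of an internal node is its number of children, and the \emph{weight} of a leaf is the number of non-root nodes having it as their pivot. Let $\wt_k(B)$ be the number of nodes of weight $k$. In Fig.~\ref{fig:tree}, the pivot of the node labeled $2$ is its middle child, so $\wt_1(B)=4$, $\wt_2(B)=1$ and $\wt_3(B)=2$.

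\begin{theorem}\label{thm:main}
For $n\geq0$, there is an explicit bijection $\Phi:\D_n\longrightarrow\B_{n+1}$ such that, for all $D\in\D_n$ and $k\geq1$,
\begin{equation}\label{eq:main}
\blk_k(D)=\wt_{k+1}(\Phi(D)).
\end{equation}
\end{theorem}

Hence $F^{-1}\circ\Phi$ is a bijection from $\D_n$ to $\TT_{n+1}$, which solves Problem~\ref{prob}. Composing $\Phi$ with the correspondence of~\cite{JS} gives a bijection with rooted nonseparable planar maps having $n+2$ edges. The proof of Theorem~\ref{thm:main} uses no enumerative formula. In Section~\ref{sec:enum} we derive~\eqref{eq:count} from the construction, together with several refinements.

Two of our steps echo a device of Wen and Yan~\cite{WY}. They decode the free index in Fang's decomposition~\cite{Fang} as a grafting site in a tree, after showing that the number of sites, which they call a capacity, equals the range of the index. Here the position of an edge in a linear order is decoded as an insertion site (Lemma~\ref{lem:sites}), and the label of a node is decoded as its pivot.

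The intermediate objects are due to Fang, Fusy, and Nadeau~\cite{FFN}. Up to notation, our layouts and networks are their meandering trees and bicolored blossoming trees, which encode Tamari intervals, and our alternating networks correspond to their synchronized case. Proposition~\ref{prop:layout} is thus a form of their bijection, which we reprove by counting sites. The passage from labeled rooted trees to unlabeled trees is also close to the general rewiring bijection of Duchi and Schaeffer~\cite{DS}. The new steps are the identification of dominoes with a class of layouts and the change of orientation that links this class to $\beta(1,0)$-trees.

\section{The construction of the bijection $\Phi$}

We begin by recalling the description of dominoes by arcs given in~\cite{BBEP}. We then introduce networks and show that each has a unique layout on a line. Layouts yield a bijection $\delta$ from dominoes to marked networks and a bijection $\tau$ from $\beta(1,0)$-trees to alternating networks. Finally, we obtain $\Phi$ by reorienting the edges of a network.

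\subsection{A description of dominoes}

A \emph{colored partition} of $[n]$ is a set partition in which each block is declared \emph{upper} or \emph{lower}. Its points inherit these names. An \emph{arc} is a pair of consecutive points of one block. Two distinct blocks \emph{cross} if there are points $a<c<b<d$ with $a,b$ in one block and $c,d$ in the other; equivalently, two of their arcs cross. Replacing the entries in the blocks of a domino by their positions gives a colored partition.

\begin{proposition}[{\cite[Sections~3.1 and~3.2]{BBEP}}]\label{prop:arch}
This map is a bijection between $\D_n$ and the colored partitions of $[n]$ in which no two upper blocks cross, no two lower blocks cross, and no lower arc $(a,b)$ and upper arc $(c,d)$ satisfy $a<c<b<d$.
\end{proposition}

From now on, we identify a domino with its colored partition. For example, $(31542,2)$ has upper blocks $\{1,4\}$ and $\{3\}$ and lower block $\{2,5\}$. Write $\first(i)$ and $\last(i)$ for the smallest and largest points in the block of $i$.

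\begin{lemma}\label{lem:arch}
A colored partition is a domino if and only if it has
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=3em]
\item no upper points $c,j$ with $c<j<\last(c)<\last(j)$;
\item no lower points $j,b$ with $\first(j)<\first(b)<j<b$;
\item no lower point $b$ and upper point $c$ with $\first(b)<c<b<\last(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The configuration in (D1) is a crossing. Conversely, if two upper blocks cross, then each has a point strictly between two points of the other. Take $c$ to be the first point of the block that ends earlier, and $j$ a point of the other block between $c$ and $\last(c)$. This violates (D1). The case of lower blocks is symmetric.

A lower arc $(a,b)$ and an upper arc $(c,d)$ with $a<c<b<d$ violate (D3). Conversely, suppose that $\first(b)<c<b<\last(c)$. The block of $b$ has an arc $(a',b')$ with $a'<c<b'\leq b$. The block of $c$ then has an arc $(c',d')$ with $c\leq c'<b'<d'$. Hence $a'<c'<b'<d'$.
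\end{proof}

\subsection{Networks and their layouts}

A \emph{network} is a finite unrooted tree with directed edges, in which each vertex has a linear order on its incoming edges and a linear order on its outgoing edges. Isomorphisms of networks preserve directions and orders. We write $t(e)$ and $h(e)$ for the tail and the head of an edge $e$.

An \emph{arrangement} of size $m$ is a linearly ordered sequence
\[
v_0<e_1<v_1<e_2<\cdots<e_m<v_m
\]
of vertices $v_i$ and edges $e_i$, in which each edge $e$ is given a tail and a head among the vertices, with $t(e)<e<h(e)$. The \emph{upper span} of $e$ is the interval $(e,h(e)]$, and its \emph{lower span} is $[t(e),e)$. An interval is \emph{closed} if it contains the tail and the head of every edge that it contains. A \emph{layout} is an arrangement in which all spans are closed. See Fig.~\ref{fig:layout}. Reading a layout backwards and reversing all its edges gives another layout, which we call its \emph{reflection}.

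\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.8cm,y=1cm,line width=0.6pt,
vertex/.style={circle,draw,fill=white,inner sep=1pt,font=\footnotesize},
gap/.style={inner sep=1pt,font=\footnotesize}]
\foreach \k in {0,...,6} \node[vertex] (v\k) at (\k,0) {$v_{\k}$};
\foreach \k in {1,...,6} \node[gap] (e\k) at (\k-0.5,0) {$e_{\k}$};
\foreach \k/\q in {1/4,2/2,3/3,4/4,5/5,6/6} \draw[->] (e\k) to[bend left=55] (v\q);
\foreach \k/\q in {1/0,2/1,3/2,4/3,5/4,6/2} \draw (v\q) to[bend right=55] (e\k);
\end{tikzpicture}
\caption{A layout of size six. Each edge is joined to its head above the line and to its tail below the line.}
\label{fig:layout}
\end{figure}

\begin{lemma}\label{lem:basic}
Every layout has the following properties.
\begin{enumerate}
\item If a vertex $w$ has an incoming edge, then the edge immediately before $w$ has head $w$. If $w$ has an outgoing edge, then the edge immediately after $w$ has tail $w$.
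\item The underlying graph is a tree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(e)=w$, and let $f$ be the edge immediately before $w$. Then $h(f)\geq w$. If $f\neq e$, then $f$ lies in the upper span of $e$, so $h(f)\leq w$. This proves the first half of (1), and the second follows by reflection.

For (2), we show by induction on length that every closed interval $[a,b]$ between two vertices forms a connected graph. Let $c$ be the last vertex of $[a,b]$ such that all vertices of $[a,c]$ are connected to $a$ within $[a,b]$. Suppose that $c<b$, and let $e$ be the edge immediately after $c$. Then $a\leq t(e)\leq c$ and $h(e)\leq b$. The upper span of $e$ is a shorter closed interval, so it is connected. Thus all vertices of $[a,h(e)]$ are connected to $a$, contrary to the choice of $c$. The whole graph is therefore connected, and it has $m+1$ vertices and $m$ edges.
\end{proof}

We turn a layout $L$ into a network by ordering the incoming edges at each vertex from the nearest to the farthest, and likewise the outgoing edges. If the resulting network is $N$, we say that $L$ is a \emph{layout of $N$}. The reflection of $L$ is then a layout of the network obtained from $N$ by reversing every edge and keeping all linear orders.

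Let $w$ be a vertex of a layout $L$. For a vertex $u\leq w$, let $L_u$ be the arrangement obtained by inserting a new vertex $v$, followed by a new edge $e$, immediately before $u$, with $t(e)=v$ and $h(e)=w$. We call $u$ a \emph{site} for $w$ if $L_u$ is a layout. The number of sites is the \emph{capacity} of $w$.

Suppose that the incoming edges of $w$ are $f_1>f_2>\cdots>f_d$. For $1\leq p\leq d$, let $u_p$ be the vertex immediately after $f_p$. Let $g$ be the last edge with $g<w<h(g)$, and let $u_{d+1}$ be the vertex immediately after $g$. If there is no such edge, let $u_{d+1}$ be the first vertex of $L$.

\begin{lemma}\label{lem:sites}
The vertex $w$ has capacity $d+1$, and its sites are $u_1,\ldots,u_{d+1}$. In $L_{u_p}$, the new edge is the $p$-th incoming edge of $w$.
\end{lemma}

\begin{proof}
We first claim that $u\leq w$ is a site if and only if
\begin{enumerate}[label=(\alph*)]
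\item the interval $[u,w]$ is closed in $L$; and
\item $u$ is the first vertex, or the edge $f$ immediately before $u$ has $h(f)\geq w$.
\end{enumerate}
In $L_u$, the lower span of $e$ is $\{v\}$ and its upper span is $[u,w]$. A span of an old edge contains $e$ if and only if it contains $v$. So $L_u$ is a layout exactly when (a) holds and every span of an old edge that contains $e$ also contains $w$. Applied to the upper span of $f$, this condition gives (b).

Conversely, assume (a) and (b). If the upper span of an old edge $f'$ contains $e$, then either $f'=f$ or that span contains $f$, so $h(f')\geq h(f)\geq w$. If the lower span of $f'$ contains $e$, then $t(f')<u<f'$, and (a) forces $f'>w$. In both cases the span contains $w$. This proves the claim.

The vertices $u$ with $h(f)=w$ are $u_1,\ldots,u_d$. For each of them $[u,w]$ is an upper span, so they are sites. Now suppose that $u$ is the first vertex or that $h(f)>w$. Condition (a) requires that no edge of $[u,w]$ have its head beyond $w$, which forces $u=u_{d+1}$. For this vertex, the edges of $[u,w]$ have heads at most $w$ by the choice of $g$. Their tails are at least $u$, because either they lie in the upper span of $g$ or $u$ is the first vertex. Hence $u_{d+1}$ is a site.

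Finally, $g$ cannot lie in the upper span of an incoming edge of $w$, since $h(g)>w$. Therefore
\[
u_{d+1}<f_d<u_d<\cdots<f_1<u_1,
\]
which gives the remaining assertions.
\end{proof}

\begin{proposition}\label{prop:layout}
Every network has exactly one layout.
\end{proposition}

\begin{proof}
We use induction on the number of edges, the case of a single vertex being trivial. Let $N$ have at least one edge, and choose a vertex $v$ of degree one, with incident edge $e$. By reflection, we may assume that $t(e)=v$. Let $e$ be the $p$-th incoming edge of $w=h(e)$, and let $N'$ be obtained by deleting $v$ and $e$. By induction, $N'$ has a unique layout $L$.

In any layout of $N$, the edge $e$ comes immediately after $v$, by Lemma~\ref{lem:basic}(1). Deleting this pair keeps all spans closed, so it leaves a layout of $N'$, which must be $L$. Thus the layouts of $N$ are the arrangements $L_u$ for which $u$ is a site for $w$ and $e$ is the $p$-th incoming edge of $w$. By Lemma~\ref{lem:sites}, there is exactly one, namely $L_{u_p}$.
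\end{proof}

The proof is an algorithm: starting from any vertex, add the edges one at a time at the sites given by Lemma~\ref{lem:sites} or by its reflection. It follows from Proposition~\ref{prop:layout} that layouts of size $m$ correspond bijectively to isomorphism classes of networks with $m$ edges. It also follows that a network has no nontrivial automorphism, since an automorphism must preserve the unique layout.

\subsection{The bijection $\delta$}

A \emph{marked network} is a network in which every vertex of degree at least two is marked \emph{upper} or \emph{lower}, so that each upper vertex has exactly one outgoing edge and each lower vertex has exactly one incoming edge. Vertices of degree one are unmarked. Let $\M_m$ be the set of isomorphism classes of marked networks with $m$ edges, where isomorphisms preserve the marks.

Given a colored partition $P$ of $[n]$, define an arrangement $L(P)$ of size $n+1$ by
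\begin{equation}\label{eq:delta}
\begin{aligned}
h(e_i)&=\begin{cases}v_{\last(i)},&\text{if $i$ is an upper point},\\ v_i,&\text{otherwise},\end{cases}
&&(1\leq i\leq n+1),\\
t(e_{i+1})&=\begin{cases}v_{\first(i)},&\text{if $i$ is a lower point},\\ v_i,&\text{otherwise},\end{cases}
&&(0\leq i\leq n).
\end{aligned}
\end{equation}
Mark $v_i$ upper if $i$ is the last point of an upper block, and lower if $i$ is the first point of a lower block. For example, the domino $(31542,2)$ gives the layout in Fig.~\ref{fig:layout}, with $v_3,v_4$ marked upper and $v_2$ marked lower.

Let $P^*$ be obtained from $P$ by applying $i\mapsto n+1-i$ and exchanging upper with lower. By~\eqref{eq:delta}, $L(P^*)$ is $L(P)$ read backwards, with its edges reversed and its marks exchanged.

\begin{lemma}\label{lem:delta}
The arrangement $L(P)$ is a layout if and only if $P$ is a domino. In that case it defines a marked network $\delta(P)\in\M_{n+1}$. The upper and lower blocks of size $k$ correspond, respectively, to the upper and lower vertices of degree $k+1$.
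\end{lemma}

\begin{proof}
The upper span of $e_c$ is a single vertex unless $c$ is an upper point with $c<\last(c)$. In that case the span is $[v_c,v_{\last(c)}]$, and its edges are the $e_j$ with $c<j\leq\last(c)$. The head of such an edge is outside the span exactly when $j$ is upper and $\last(j)>\last(c)$, which forces $j<\last(c)$. Its tail is outside the span exactly when $b=j-1$ is lower and $\first(b)<c$; then $c<b<\last(c)$. So all upper spans are closed if and only if (D1) and (D3) hold. Applying this to $P^*$ shows that all lower spans are closed if and only if (D2) and (D3) hold. The first assertion follows from Lemma~\ref{lem:arch}.

By~\eqref{eq:delta}, the last point of an upper block of size $k$ gives a vertex with $k$ incoming edges and one outgoing edge. The first point of a lower block of size $k$ gives a vertex with one incoming edge and $k$ outgoing edges. All other vertices have degree one.
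\end{proof}

\begin{proposition}\label{prop:delta}
For $n\geq0$, the map $\delta:\D_n\longrightarrow\M_{n+1}$ is a bijection.
\end{proposition}

\begin{proof}
Let $N\in\M_{n+1}$, and let $v_0<e_1<\cdots<v_{n+1}$ be its unique layout. If this marked layout equals $L(P)$, then the blocks of $P$ must be
\begin{equation}\label{eq:blocks}
\begin{aligned}
&\{i: h(e_i)=w\}&&\text{for each upper vertex $w$},\\
&\{i: t(e_{i+1})=w\}&&\text{for each lower vertex $w$}.
\end{aligned}
\end{equation}
Hence $N$ has at most one preimage.

For existence, note that a marked vertex has both incoming and outgoing edges. Thus $v_0$ and $v_{n+1}$ are unmarked. For $i\in[n]$, call $i$ upper if $v_i$ is marked upper or has no incoming edge. Call it lower if $v_i$ is marked lower or has no outgoing edge. Exactly one of these alternatives holds.

By Lemma~\ref{lem:basic}(1), we have $h(e_i)\neq v_i$ if and only if $v_i$ has no incoming edge. In that case $w=h(e_i)$ has at least two incoming edges, namely $e_i$ and the edge immediately before $w$, so $w$ is marked upper. Consequently, the sets in the first line of~\eqref{eq:blocks} partition the upper points, the last point of each set is the index of its vertex $w$, and $h$ is given by~\eqref{eq:delta}. By reflection, the same holds for the lower points and $t$. So~\eqref{eq:blocks} defines a colored partition $P$ for which $L(P)$ is the given marked layout. By Lemma~\ref{lem:delta}, $P$ is a domino and $\delta(P)=N$.
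\end{proof}

\subsection{The bijection $\tau$}

A network is \emph{alternating} if no vertex has both an incoming and an outgoing edge. Let $\A_m$ be the set of isomorphism classes of alternating networks with $m$ edges.

Given $B\in\B_m$, list its nodes in postorder: first the subtrees from left to right, and then the root. Every subtree then occupies an interval ending at its root. Insert an edge $e_x$ immediately after each non-root node $x$, and set
\begin{equation}\label{eq:tau}
h(e_x)=\text{the parent of }x,\qquad t(e_x)=\piv(x).
\end{equation}
Since $\piv(x)$ lies in the subtree of $x$, this is an arrangement, denoted $L(B)$.

\begin{lemma}\label{lem:tau}
The arrangement $L(B)$ is a layout of an alternating network $\tau(B)\in\A_m$. The degree of a vertex in $\tau(B)$ equals its weight in $B$.
\end{lemma}

\begin{proof}
The nodes in the upper span of $e_x$ are the parent of $x$ and the nodes in the subtrees of the right siblings of $x$. Its edges are the $e_y$ with $y$ in these subtrees. The parent and the pivot of any such $y$ lie in the span, so the span is closed.

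Put $a=\piv(x)$. The edges in the lower span of $e_x$ are the $e_y$ with $a\leq y<x$. Each such $y$ is a proper descendant of $x$, so $h(e_y)\leq x$. If $a$ is not in the subtree of $y$, then that subtree lies after $a$, and $\piv(y)>a$. Otherwise $a$ belongs to the list of $y$, because it survives in the list of $x$. Lists are increasing in postorder, so $\piv(y)\geq a$. Thus the lower span is closed too.

All tails are leaves of $B$ and all heads are internal nodes, so the network is alternating. The statement about degrees follows from~\eqref{eq:tau} and the definition of weight.
\end{proof}

\begin{proposition}\label{prop:tau}
For $m\geq1$, the map $\tau:\B_m\longrightarrow\A_m$ is a bijection.
\end{proposition}

\begin{proof}
The heads in $L(B)$ determine the plane tree, and the tails determine the pivots. The pivots determine the labels from the leaves upwards, since the label of a non-root internal node is the position of its pivot in the concatenated lists of its children. By Proposition~\ref{prop:layout}, $\tau$ is therefore injective.

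Now take the layout of a network in $\A_m$. For every vertex $x$ except the last, let $e_x$ be the edge immediately after $x$. Declare $h(e_x)$ to be the parent of $x$, and order siblings as in the layout. This defines a plane tree rooted at the last vertex.

If $x$ is a child of $w$ and $x<y<w$, then $e_y$ lies in the upper span of $e_x$, so the parent of $y$ is at most $w$. Iterating shows that $y$ is a descendant of $w$. Applying this along the path from any descendant to $w$, we see that the subtree of $w$ is an interval ending at $w$. Hence the vertices are listed in postorder.

For a non-root node $x$, put $p(x)=t(e_x)$. This vertex has an outgoing edge and hence no incoming edge, so it is a leaf of the plane tree. Since the lower span of $e_x$ is closed,
\begin{equation}\label{eq:closed}
p(x)\leq y<x\quad\Longrightarrow\quad h(e_y)\leq x\ \text{ and }\ p(y)\geq p(x).
\end{equation}
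The first inequality on the right shows that $p(x)$ lies in the subtree of $x$. In particular, $p(x)=x$ when $x$ is a leaf.

Let $\Lambda(x)$ be the increasing list of those leaves $a$ in the subtree of $x$ such that $p(y)\geq a$ for every $y$ on the path from $a$ to $x$, including both ends. For a leaf $x$, this list is $(x)$. For an internal node $x$, it consists of the entries at most $p(x)$ in the concatenation of the lists of its children. By the second inequality on the right of~\eqref{eq:closed}, $p(x)$ occurs in that concatenation. So $\Lambda(x)$ is a nonempty initial segment of the concatenation, ending at $p(x)$.

Label each non-root node $x$ by the length of $\Lambda(x)$, and label the root by the sum of the labels of its children. The result is a tree $B\in\B_m$ with lists $\Lambda(x)$ and pivots $p(x)$. Thus $L(B)$ is the given layout, and $\tau$ is surjective.
\end{proof}

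\subsection{The bijection $\Phi$}\label{subsec:Phi}

An \emph{ordered tree} is an unrooted tree with at least one edge, with a linear order on the edges at each vertex. At a given vertex, say that two incident edges \emph{agree} if both are incoming or both are outgoing. An orientation of an ordered tree is
\begin{itemize}
\item of \emph{type A} if, at every vertex, the first edge agrees with all the other edges;
\item of \emph{type M} if, at every vertex, the first edge agrees with none of the other edges.
\end{itemize}

An alternating network is the same thing as an ordered tree with an orientation of type A. A marked network is the same thing as an ordered tree with an orientation of type M. Indeed, at an upper vertex we list the outgoing edge and then the incoming edges in their order, and at a lower vertex we list the incoming edge and then the outgoing edges. Conversely, a vertex of degree at least two is marked upper exactly when its first edge is outgoing.

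\begin{lemma}\label{lem:orient}
Fix an ordered tree and a direction for one of its edges. This choice extends to exactly one orientation of type A and exactly one orientation of type M.
\end{lemma}

\begin{proof}
For either type, each direction of one edge at a vertex extends uniquely to the other edges at that vertex. Propagate the directions outwards from the chosen edge. No conflict arises, since there are no cycles.
\end{proof}

The center of a tree is a vertex or an edge. Define the \emph{key edge} of an ordered tree to be the first edge at the central vertex in the former case, and the central edge in the latter. Isomorphisms of ordered trees preserve the key edge.

For a marked network $N$, let $\sigma(N)$ be the same ordered tree with the orientation of type A that gives the key edge the same direction as in $N$. This operation commutes with isomorphisms. By Lemma~\ref{lem:orient}, it is inverted by exchanging the roles of the two types. Hence $\sigma:\M_m\longrightarrow\A_m$ is a bijection for $m\geq1$. Define
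\begin{equation}\label{eq:Phi}
\Phi=\tau^{-1}\circ\sigma\circ\delta.
\end{equation}

For example, let $D=(31542,2)$, so that $\delta(D)$ is given by Fig.~\ref{fig:layout}. The edges at $v_2$, $v_3$ and $v_4$ are ordered as
\[
(e_2,e_3,e_6),\qquad (e_4,e_3),\qquad (e_5,e_4,e_1),
\]
respectively. The center is $v_3$, so the key edge is $e_4$, directed from $v_3$ to $v_4$. In $\sigma(\delta(D))$, every edge is therefore directed towards $v_2$ or $v_4$. Keeping the names of the vertices and edges, the layout of this network is
\[
v_6,\ e_6,\ v_0,\ e_1,\ v_3,\ e_4,\ v_5,\ e_5,\ v_4,\ e_3,\ v_1,\ e_2,\ v_2.
\]
Thus the root $v_2$ has children $v_6,v_4,v_1$, and $v_4$ has children $v_0,v_3,v_5$. The pivot of $v_4$ is $t(e_3)=v_3$, so $v_4$ has label $2$. Hence $\Phi(D)$ is the tree in Fig.~\ref{fig:tree}. The block sizes $2,2,1$ have become the weights $3,3,2$, and the corresponding two-stack sortable permutation is $F^{-1}(\Phi(D))=145236$.

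\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:delta} and~\ref{prop:tau} and the bijectivity of $\sigma$, the map $\Phi$ in~\eqref{eq:Phi} is a bijection from $\D_n$ to $\B_{n+1}$. Its inverse is $\delta^{-1}\circ\sigma^{-1}\circ\tau$, and each of these maps has been described explicitly.

Fix $k\geq1$. By Lemma~\ref{lem:delta}, $\blk_k(D)$ is the number of vertices of degree $k+1$ in $\delta(D)$. The map $\sigma$ does not change the underlying tree. By Lemma~\ref{lem:tau}, this number is therefore $\wt_{k+1}(\Phi(D))$, which proves~\eqref{eq:main}.
\end{proof}

\section{Enumerative consequences}\label{sec:enum}

We first count dominoes by the sizes of their blocks.

\begin{theorem}\label{thm:product}
Let $b_1,b_2,\ldots$ be nonnegative integers with $\sum_{k\geq1}kb_k=n$, and put $b_0=n+2-\sum_{k\geq1}b_k$. The number of dominoes with exactly $b_k$ blocks of size $k$ for every $k\geq1$ is
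\[
2\,n!\prod_{k\geq0}\frac{(k+1)^{b_k}}{b_k!}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:delta} and Proposition~\ref{prop:delta}, we must count marked networks with $b_k$ vertices of degree $k+1$ for every $k\geq0$. There are $n!/\prod_i(d_i-1)!$ trees on the vertex set $[n+2]$ with prescribed degrees $d_i\geq1$ summing to $2n+2$; see~\cite{Moon}. Each can be ordered in $\prod_i d_i!$ ways and then has two orientations of type M. This gives $2\,n!\prod_i d_i$ vertex-labeled marked networks. The degrees can be assigned to the vertices in $(n+2)!/\prod_k b_k!$ ways. Since networks have no nontrivial automorphisms, each isomorphism class is obtained $(n+2)!$ times.
\end{proof}

Summing over all degree sequences in this proof gives
\[
|\D_n|=\frac{2\,n!}{(n+2)!}\,[z^n](1-z)^{-2(n+2)}
=\frac{2}{(n+1)(n+2)}\binom{3n+3}{n},
\]
which is~\eqref{eq:count}.

We next separate the two cells. Give weight $x_k$ to an upper block of size $k$ and weight $y_k$ to a lower block of size $k$. Let $G$ be the sum, over all dominoes, of the product of the weights of the blocks. Put $X(z)=\sum_{k\geq1}x_kz^k$ and $Y(z)=\sum_{k\geq1}y_kz^k$.

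\begin{theorem}\label{thm:gf}
Let $a$ and $b$ be the unique formal power series in the variables $x_k$ and $y_k$ satisfying
\[
a=1+X(a)+aY'(b),\qquad b=1+Y(b)+bX'(a).
\]
Then $G=a+b-ab+bX(a)+aY(b)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:delta} and Proposition~\ref{prop:delta}, $G$ counts marked networks with at least one edge, where upper and lower vertices of degree $k+1$ have weights $x_k$ and $y_k$. Cutting an edge at its midpoint produces a part containing its tail and a part containing its head. Let $a$ and $b$ count the possible parts of these two kinds.

The tail of the cut edge is unmarked, upper or lower. In the last case the cut edge may be any of its outgoing edges. These three cases contribute $1$, $X(a)$ and $aY'(b)$, which gives the first equation. The second is symmetric, and the equations determine $a$ and $b$ degree by degree.

Since there are no nontrivial automorphisms, marked networks with a distinguished edge are counted by $ab$, and those with a distinguished vertex by $a+b+bX(a)+aY(b)$. A tree has one more vertex than it has edges, so the difference of these series is $G$.
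\end{proof}

Finally, rotating the plot of a domino $D$ by $180^\circ$ gives the domino $D^*$. Call $D$ \emph{centrally symmetric} if $D^*=D$. Its two cells then have equal size, so its number of points is even.

\begin{theorem}\label{thm:sym}
For $k\geq0$, the number of centrally symmetric dominoes with $2k$ points is
\[
\frac{1}{k+1}\binom{3k+1}{k}.
\]
\end{theorem}

\begin{proof}
By the observation preceding Lemma~\ref{lem:delta}, $\delta(D)$ and $\delta(D^*)$ are the two orientations of type M of one ordered tree. Thus $D=D^*$ if and only if some automorphism of that ordered tree exchanges the two orientations.

An automorphism of an ordered tree that fixes a vertex fixes all edges at that vertex, and so is the identity. Hence a nontrivial automorphism exchanges the ends of a central edge. By Lemma~\ref{lem:orient}, it then exchanges the two orientations. It follows that centrally symmetric dominoes with $2k$ points correspond to ordered trees with $2k+2$ vertices that have a nontrivial automorphism.

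Such a tree is determined by either of the two identical parts obtained by cutting its central edge. This part is an arbitrary tree on $k+1$ vertices with one extra half-edge and a linear order at each vertex. The generating function $Q$ of these parts, counted by vertices, satisfies
\[
Q=z\sum_{d\geq1}d\,Q^{d-1}=\frac{z}{(1-Q)^2}.
\]
Lagrange inversion gives $[z^{k+1}]Q=\frac{1}{k+1}\binom{3k+1}{k}$.
\end{proof}

\end{document}
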